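# A short proof of Loeper's existence and uniqueness theorem for the semigeostrophic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of Loeper's results on the Cauchy problem for the semigeostrophic system. Uniqueness follows by adding two convexity inequalities and applying Gronwall's lemma, with no displacement interpolation and no linearized Monge–Ampère equation. The proof covers Dini continuous densities and extends to a stability estimate against arbitrary measure solutions. The existence and compactness statements follow from a single application of Peano's method.

## 1. Statement and previous work

Let $J$ be an antisymmetric $d\times d$ matrix of operator norm at most 1. The physical case is $d=3$ and $Jv=(-v_2,v_1,0)$. The semigeostrophic system in dual variables is

$$
\partial_t\rho+\operatorname{div}(\rho\,v_\rho)=0,\qquad v_\rho(y)=J(\nabla\Psi_\rho(y)-y),\qquad \det D^2\Psi_\rho=\rho. \tag{1}
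$$

As in [Lo], there are two settings.

- **Bounded case.** $\Omega\subset\mathbb R^d$ is a bounded domain of volume 1, and $\rho$ is a compactly supported probability measure on $\mathbb R^d$.
- **Periodic case.** $\Omega=[0,1)^d$, and $\rho$ is a probability measure on $\mathbb T^d$. Points lie in $\mathbb R^d$, test functions are periodic, and laws and push-forwards are taken modulo $\mathbb Z^d$.

Let $m$ be Lebesgue measure on $\Omega$. Let $Y_\rho=\nabla\Phi_\rho$ be the Brenier map from $m$ to $\rho$, and let $\Psi_\rho$ be the Legendre transform of $\Phi_\rho$. Put

$$
A(f,\rho)=\int_\Omega \nabla f(Y_\rho(x))\cdot J\big(x-Y_\rho(x)\big)\,dx .
$$

A **solution** is a weakly continuous curve of probability measures, with uniformly bounded supports on bounded time intervals, such that

$$
\int f\,d\rho_t-\int f\,d\rho_0=\int_0^t A(f,\rho_s)\,ds\qquad\text{for all smooth } f \text{ and all } t. \tag{2}
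$$

These are the weak measure solutions of [Lo, Definition 2.1]; time-dependent test functions are recovered from sums of products $a(t)f(y)$. If $\rho$ has a density, or if $\Psi_\rho$ is differentiable, then $\nabla\Psi_\rho(Y_\rho(x))=x$ almost everywhere. In that case $A(f,\rho)=\int\nabla f\cdot v_\rho\,d\rho$, and (2) is the usual weak form of (1).

A *Dini modulus* is a nondecreasing function $w\ge0$ with $\int_0^1w(r)\,dr/r<\infty$.

**Theorem 1.**

**(a)** *In the bounded case, every compactly supported probability measure $\rho_0$ is the initial value of a global solution. Every sequence of solutions on $[0,T]$ with initial supports in a fixed ball is precompact for weak convergence uniform in time, and all its limits are solutions.*

**(b)** *In the periodic case, let $\rho_0$ be a positive probability density with Dini modulus of continuity $w$. There are $T,L>0$ and a solution on $[0,T]$ such that every $\rho_t$ has modulus $w(2\,\cdot)$, and $\Psi_{\rho_t}\in C^2$ with $0\le D^2\Psi_{\rho_t}\le LI$.*

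**(c)** *Two periodic solutions on $[0,T]$ with the same positive initial density coincide, provided each has a Dini modulus of continuity independent of time.*

Parts (a) and (b) are Theorems 2.2 and 3.3 of [Lo], in the arXiv numbering. For Hölder moduli, (b) and (c) give its Theorem 4.1. The results of [Lo] on the Euler equations are a separate topic and are not treated here.

### Known proofs

*Uniqueness.* Loeper estimates $\nabla\Psi_\rho-\nabla\Psi_{\bar\rho}$ in $L^2$ (see also [Fi]). He solves a third transport problem, from $\rho$ to $\bar\rho$, and uses its $C^{2,\alpha}$ regularity to control the interpolating densities. He then solves a Monge–Ampère equation for each interpolant, differentiates this family, and applies an energy estimate to the linearized equation. Regularity theory is used twice in succession, which is why his uniqueness class is smaller than his existence class.

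Feldman and Tudorascu [FT2] later proved a weak–strong uniqueness theorem. Its main hypotheses on the strong solution are a uniform convexity condition and boundedness of the physical velocity. That velocity involves $\partial_t\nabla\Psi$, which is again governed by the linearized equation.

*Existence.* Loeper proves (b) by Schauder's fixed point theorem. He deduces (a) from the existence theory for integrable data begun in [BB]. Other approaches to measure solutions use Hamiltonian flows in Wasserstein space and Lagrangian solutions [AG, FT1], differential equations for Laguerre tessellations [BEPW], or entropic regularization [CM].

### What is new

The main simplification is in (c). Along particles, (1) reads $\dot y=J(x-y)$, where $x=\nabla\Psi_\rho(y)$ is uniformly distributed *for every solution*. We compare the two positions $x$ directly. Because they have the same law, the potentials cancel and convexity gives a Lipschitz bound (Lemma 3).

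The static inequality itself is not claimed as new. It is a coupling form of known stability estimates for optimal maps, going back to an argument of Ambrosio in [Gi]; see [MBNW, Theorem 6] and especially [BM, Corollary 2]. We prove it in full. Our contribution is to show that it replaces the whole linearization argument. It gives uniqueness in the full Dini existence class, and also the following estimate.

**Theorem 2.** *In the periodic case, let $\bar\rho$ be a solution on $[0,T]$ such that every $\nabla\Psi_{\bar\rho_t}$ is $L$-Lipschitz. Then every solution $\rho$, possibly singular, satisfies*

$$
W_2(\rho_t,\bar\rho_t)\le e^{(2L+1)t}\,W_2(\rho_0,\bar\rho_0).
$$

Here $W_2$ is the quadratic Wasserstein distance on $\mathbb T^d$. No bound on $\partial_t\nabla\Psi$ and no lower bound on either density is assumed.

For (a), we apply the explicit Euler scheme to the unregularized equation and allow atoms to split. No auxiliary evolution problem has to be solved. Such schemes are familiar for measure differential equations [Pi, CSS]. For (b), we freeze the velocity on each time step, as in [BB]. One compactness lemma handles both schemes and the stability assertion in (a).

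## 2. Standard tools

We use three classical results, all of which are also inputs to [Lo].

**(B) Brenier's theorem** [Br, Mc, Co]. There is a convex $\Phi_\rho:\mathbb R^d\to\mathbb R$ with $(\nabla\Phi_\rho)_\#m=\rho$, and with $\Phi_\rho-|x|^2/2$ periodic in the periodic case. These properties determine $\nabla\Phi_\rho$ almost everywhere on $\Omega$. In the bounded case, $\Phi_\rho$ can be taken $R$-Lipschitz if $\operatorname{supp}\rho\subset\overline B_R$. In the periodic case, $\nabla\Phi_\rho-\mathrm{id}$ and $\nabla\Psi_\rho-\mathrm{id}$ are periodic and bounded by $\sqrt d/2$.

Let $K$ be a closed ball or the torus, and let $\mathcal P(K)$ be the compact metrizable space of probability measures on $K$. It follows from (B) that

$$
\rho\mapsto Y_\rho\quad\text{is continuous from }\mathcal P(K)\text{ to }L^2(m). \tag{3}
$$

Indeed, let $\rho^n\rightharpoonup\rho$ and normalize the potentials to vanish at 0. They are locally equi-Lipschitz, so any subsequence has a further subsequence converging locally uniformly to a convex $\Phi$. By convexity the gradients converge almost everywhere. Thus $(\nabla\Phi)_\#m=\rho$, and uniqueness gives $\nabla\Phi=Y_\rho$. This argument also gives the measurability in time of the fields used below.

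**(C) Characteristics** [AGS, §8.1]. Let $v$ be a bounded Borel field, Lipschitz in space uniformly in time. A weakly continuous probability solution of $\partial_t\rho+\operatorname{div}(\rho v)=0$ is the push-forward of $\rho_0$ by the flow of $v$.

**(R) Interior regularity** ([Ca1] for Hölder moduli, [Wa, JW] for Dini moduli). Let $U$ be open and convex, with $B_r(y_0)\subset U\subset B_R(y_0)$. Let $u$ be a convex Alexandrov solution of $\det D^2u=\rho$ in $U$ with $u=0$ on $\partial U$. If $0<\lambda\le\rho\le\Lambda$ and $\rho$ has Dini modulus $w$, then $u\in C^2(U)$ and $|D^2u(y_0)|\le C(d,r,R,\lambda,\Lambda,w)$.

For a periodic density with these bounds, $\Psi_\rho$ is an Alexandrov solution on $\mathbb R^d$ [Ca2, Co]. Let $\ell$ be a supporting affine function at $y_0$, and put $u=\Psi_\rho-\ell-1$. By (B),

$$
\big|u(y)+1-\tfrac12|y-y_0|^2\big|\le\sqrt d\,|y-y_0|.
$$

Hence (R) applies on $U=\{u<0\}$ with radii depending only on $d$, and gives

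$$
\Psi_\rho\in C^2,\qquad 0\le D^2\Psi_\rho\le LI,\qquad L=L(d,\lambda,\Lambda,w). \tag{4}
$$

The field $v_\rho$ is then $C^1$ and $(L+1)$-Lipschitz. It is divergence free because $J$ is antisymmetric. Neither Theorem 1(a) nor Theorem 2 uses (R).

## 3. Uniqueness

For a random vector $Z$, write $\|Z\|=(\mathbb E|Z|^2)^{1/2}$.

**Lemma 3.** *Let $\Phi,\bar\Phi$ be convex functions on $\mathbb R^d$ with periodic difference, and suppose that the Legendre transform of $\bar\Phi$ has $L$-Lipschitz gradient. Let $x,\bar x,y,\bar y$ be square-integrable random vectors with $y\in\partial\Phi(x)$ and $\bar y\in\partial\bar\Phi(\bar x)$. If $x$ and $\bar x$ have the same law modulo $\mathbb Z^d$, then*

$$
\|x-\bar x\|\le 2L\,\|y-\bar y\|.
$$

*Proof.* By Legendre duality, $\bar\Phi$ is $1/L$-strongly convex. Therefore

$$
\begin{aligned}
\Phi(\bar x)-\Phi(x)&\ge y\cdot(\bar x-x),\\
\bar\Phi(x)-\bar\Phi(\bar x)&\ge \bar y\cdot(x-\bar x)+\tfrac1{2L}|x-\bar x|^2 .
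\end{aligned}
$$

The left sides add up to $(\Phi-\bar\Phi)(\bar x)-(\Phi-\bar\Phi)(x)$, which has expectation zero. Hence

$$
\tfrac1{2L}\|x-\bar x\|^2\le\mathbb E\big[(y-\bar y)\cdot(x-\bar x)\big]\le\|y-\bar y\|\,\|x-\bar x\|.\qquad\square
$$

**Proof of Theorem 1(c).** Let $\rho,\bar\rho$ be the two solutions and let $\lambda=\min\rho_0$. We first check that they stay positive. Weak continuity and the uniform modulus make $\rho$ continuous in $(t,y)$. As long as $\rho\ge\lambda/2$, (4) and (C) show that $\rho$ is carried by a volume-preserving flow, so in fact $\rho\ge\lambda$. By continuity, $\rho\ge\lambda$ on all of $[0,T]$. The same holds for $\bar\rho$, so both solutions satisfy (4) with a fixed $L$.

Take a random point of $\Omega$ with law $\rho_0$. Let $y_t,\bar y_t$ be its trajectories in $\mathbb R^d$ under the two flows, and put

$$
x_t=\nabla\Psi_{\rho_t}(y_t),\qquad \bar x_t=\nabla\Psi_{\bar\rho_t}(\bar y_t).
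$$

By (C), $y_t$ and $\bar y_t$ have laws $\rho_t$ and $\bar\rho_t$. Thus $x_t$ and $\bar x_t$ both have law $m$, and Lemma 3 applies with $\Phi_{\rho_t}$ and $\Phi_{\bar\rho_t}$. Since $\dot y=J(x-y)$ and $\dot{\bar y}=J(\bar x-\bar y)$,

$$
\|y_t-\bar y_t\|\le\int_0^t\big(\|x_s-\bar x_s\|+\|y_s-\bar y_s\|\big)\,ds\le(2L+1)\int_0^t\|y_s-\bar y_s\|\,ds .
$$

Gronwall's lemma gives $y_t=\bar y_t$ almost surely, so $\rho_t=\bar\rho_t$. $\square$

## 4. Existence and compactness

**Lemma 4.** *Let $\rho^n:[0,T]\to\mathcal P(K)$ be Borel curves. Suppose that, for each smooth $f$, they satisfy (2) up to an error tending to zero uniformly in $t$. Then a subsequence converges, uniformly in $t$, to a solution.*

*Proof.* The function $A(f,\cdot)$ is bounded on $\mathcal P(K)$. So the functions $t\mapsto\int f\,d\rho^n_t$ are uniformly within $o(1)$ of a bounded equi-Lipschitz family. Apply Arzelà–Ascoli and a diagonal argument to countably many smooth $f$ dense in $C(K)$. This gives a subsequence converging uniformly to a continuous curve in $\mathcal P(K)$. By (3), $A(f,\cdot)$ is continuous, so (2) passes to the limit by dominated convergence. $\square$

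To construct a solution, it now suffices to find, for each $h=T/N$, measures $\mu_0=\rho_0,\mu_1,\dots,\mu_N\in\mathcal P(K)$ such that

$$
\Big|\int f\,d\mu_{k+1}-\int f\,d\mu_k-hA(f,\mu_k)\Big|\le C_fh^2, \tag{5}
$$

with $K$ and $C_f$ independent of $k$ and $N$. Indeed, summing (5) shows that the step curves $t\mapsto\mu_{\lfloor t/h\rfloor}$ satisfy (2) with error $O(h)$.

**Proof of Theorem 1(a).** Let $c=\sup_{x\in\Omega}|x|$ and $\operatorname{supp}\rho_0\subset\overline B_R$. Define

$$
\mu_{k+1}=\big(Y_{\mu_k}+hJ(\mathrm{id}-Y_{\mu_k})\big)_\#m .
$$

The radii $R_k$ of the supports satisfy $R_{k+1}+c\le(1+h)(R_k+c)$, so they are at most $e^T(R+c)$. Taylor's formula gives (5). This produces a solution on $[0,T]$, and concatenation gives a global one.

For the compactness assertion, Lemma 4 needs only a common bound on the supports. Let $\rho$ be any solution starting in $\overline B_R$. For an integer $p\ge1$, put $f=(1+|y|^2)^p$ and $M(t)=\int f\,d\rho_t$. Since $y\cdot Jy=0$, equation (2) and Jensen's inequality give

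$$
M'\le 2pc\int f^{1-1/(2p)}\,d\rho_t\le 2pc\,M^{1-1/(2p)}.
$$

Thus $M(t)^{1/(2p)}\le\sqrt{1+R^2}+ct$. Letting $p\to\infty$ shows that $\rho_t$ is supported in the closed ball of that radius. $\square$

**Proof of Theorem 1(b).** Let $\mathcal D$ be the set of probability densities with values in $[\min\rho_0,\max\rho_0]$ and modulus of continuity at most $w(2\,\cdot)$. It is compact in $C(\mathbb T^d)$, hence weakly closed. Let $L$ be the constant in (4) for this class, and put $T=(\log2)/(L+1)$.

Let $\mu_{k+1}$ be the push-forward of $\mu_k$ by the time-$h$ flow of $v_{\mu_k}$. Suppose that $\mu_0,\dots,\mu_k\in\mathcal D$ and $k<N$. The flows used so far preserve volume, so $\mu_{k+1}=\rho_0\circ Z$, where $Z$ is the composition of their inverses. We have

$$
\operatorname{Lip}Z\le e^{(L+1)(k+1)h}\le2.
$$

Hence $\mu_{k+1}\in\mathcal D$, and by induction the scheme stays in $\mathcal D$.

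The fields are uniformly bounded and Lipschitz, so each flow has the form $y+hv_{\mu_k}(y)+O(h^2)$, uniformly in $y$ and $k$. This gives (5). The limiting solution takes values in $\mathcal D$, and therefore satisfies (4). $\square$

This completes the proof of Theorem 1.

## 5. Comparison with arbitrary measure solutions

**Proof of Theorem 2.** We repeat the argument of Section 3, after mollifying $\rho$ to give it a flow. Write $Y_t=Y_{\rho_t}$. Let $\eta$ be a centered Gaussian density on $\mathbb R^d$ with second moment $\delta^2$, and define

$$
r_t(z)=\int_{\mathbb R^d}\eta(z-Y_t(x))\,dx,\qquad
u_t(z)=\frac1{r_t(z)}\int_{\mathbb R^d}J(x-Y_t(x))\,\eta(z-Y_t(x))\,dx .
$$

Recall that $Y_t-\mathrm{id}$ is periodic and uniformly bounded. Hence $r_t$ and $u_t$ are periodic. For fixed $\delta$, the function $r_t$ is bounded below, and $u_t$ is bounded and Lipschitz, uniformly in $t$.

Suppose $F(x+k,z+k)=F(x,z)$ for all $k\in\mathbb Z^d$, with $F$ Borel and either bounded or nonnegative. Cutting $\mathbb R^d$ into unit cubes gives

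$$
\int_\Omega\!\int_{\mathbb R^d}F(x,z)\,\eta(z-Y_t(x))\,dx\,dz
=\int_\Omega\!\int_{\mathbb R^d}F(x,Y_t(x)+\xi)\,\eta(\xi)\,d\xi\,dx. \tag{6}
$$

In particular $r_t=\rho_t*\eta$, so $W_2(r_t,\rho_t)\le\delta$. Also $\int\nabla f\cdot u_t\,r_t=A(f*\eta,\rho_t)$. Testing (2) with $f*\eta$ therefore gives $\partial_tr+\operatorname{div}(ru)=0$.

Lift an optimal coupling on the torus to bounded random vectors $z_0,\bar y_0$ with laws $r_0,\bar\rho_0$ and $\|z_0-\bar y_0\|=W_2(r_0,\bar\rho_0)$. Move them by the flows of $u$ and $v_{\bar\rho}$. By (C), $z_t$ and $\bar y_t$ have laws $r_t$ and $\bar\rho_t$.

Fix $t$. Conditionally on $(z_t,\bar y_t)$, draw $x\in\mathbb R^d$ with density $\eta(z_t-Y_t(\cdot))/r_t(z_t)$. Put $y=Y_t(x)$ and $\bar x=\nabla\Psi_{\bar\rho_t}(\bar y_t)$. By (6), $x$ has law $m$ and $\|y-z_t\|=\delta$. The vector $\bar x$ also has law $m$. By the definition of $u$,

$$
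u_t(z_t)=\mathbb E\big[J(x-y)\mid z_t,\bar y_t\big].
$$

Jensen's inequality and Lemma 3 now give

$$
\|u_t(z_t)-v_{\bar\rho_t}(\bar y_t)\|\le\|x-\bar x\|+\|y-\bar y_t\|\le(2L+1)\big(\|z_t-\bar y_t\|+\delta\big).
$$

Integrating in time and applying Gronwall's lemma, we obtain

$$
W_2(\rho_t,\bar\rho_t)\le\|z_t-\bar y_t\|+\delta\le e^{(2L+1)t}\big(W_2(\rho_0,\bar\rho_0)+2\delta\big).
$$

Let $\delta\to0$. $\square$
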